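\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1.}\ }

\title{Tight bounds on the rank-width of\\ (diamond, even hole)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest rank-width of a (diamond, even hole)-free graph with no clique
cutset and at most $n$ vertices is $\Theta(\sqrt n)$.

Adler, Le, M\"uller, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c (2017) proved
that such graphs have unbounded rank-width, using examples of rank-width
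$\Theta(\log n)$. We give examples of rank-width greater than $\sqrt{n/6}$ and
prove an upper bound of the same order. On the way we show that (diamond, even
hole)-free graphs have bounded tree-independence number, as conjectured by
Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c (2024).
Consequently a maximum weight independent set of such a graph can be found in
polynomial time.
\end{abstract}

\section{Introduction}

An induced cycle on four or more vertices is called a \emph{hole}, and it is
\emph{even} when its length is even. The \emph{diamond} is the graph with four
vertices and five edges. We write $\cC$ for the class of \emph{(diamond, even
hole)-free} graphs, those in which no induced subgraph is a diamond or an even
hole. An \emph{atom} is a connected graph with no clique cutset, that is, one
that cannot be disconnected by deleting a clique.

Kloks, M\"uller and Vu\v{s}kovi\'c \cite{kmv} proved a decomposition theorem for
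$\cC$ and deduced a polynomial-time colouring algorithm. No such algorithm was
found for the independent set problem. That problem reduces to atoms, and it is
tractable when the rank-width is bounded \cite{cmr,os}. However, Adler, Le,
M\"uller, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c \cite{adler} constructed
atoms in $\cC$ of arbitrarily large rank-width. Each consists of a clique and an
induced path, and its rank-width is logarithmic in its number of vertices. To our
knowledge this rate has not been improved. Other even-hole-free atoms of large
rank-width were given by Le \cite{le}, by Ho\`ang and Trotignon \cite{ht}, and by
Sintiari and Trotignon \cite{st}, but they contain diamonds.

Later upper bounds concern tree decompositions. Alecu, Chudnovsky, Hajebi and
Spirkl \cite{xi} showed that tree-width in $\cC$ is bounded by a function of the
clique number. In general this does not bound the \emph{tree-independence number}
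\cite{ct}, the least $k$ for which there is a tree decomposition in which no bag
contains an independent set of size greater than $k$. Abrishami et al.\
\cite{ti1} bounded the tree-independence number of the pyramid-free graphs in
$\cC$, and conjectured that it is bounded in all of $\cC$. Chudnovsky, Gartland,
Hajebi, Lokshtanov and Spirkl \cite{ti4} proved the bound $\cO(\log^{10}n)$ for
all even-hole-free graphs, which gives a quasi-polynomial algorithm for the
independent set problem.

We determine the order of growth in the theorem of \cite{adler}.
Sections~\ref{sec:con} and~\ref{sec:low} give $n$-vertex atoms in $\cC$ of
rank-width greater than $\sqrt{n/6}$ (Theorem~\ref{thm:low}).
Section~\ref{sec:up} shows that every $n$-vertex atom in $\cC$ has rank-width
$\cO(\sqrt n)$ (Theorem~\ref{thm:main}). The upper bound relies on the conjecture
of \cite{ti1}, which we prove in Section~\ref{sec:sep} (Theorem~\ref{thm:ta}).
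This also gives a polynomial-time algorithm for the maximum weight independent
set problem in $\cC$, whose complexity was left open in \cite{adler,ti1}.

Several ideas come from earlier work. Our construction keeps the clique and the
induced path of \cite{adler}, and changes the way they are joined. The route to
tree-independence number through separating two vertices and through dominated
balanced separators is that of \cite{xv,ti4}. In \cite{viii,xi}, for bounded
clique number, strip structures are used to find neighbours of a vertex that are
adjacent to many paths leaving it. Our Lemma~\ref{lem:step} is a statement of
this kind with no assumption on the clique number.

\section{Preliminaries}

All graphs are finite and simple, and all constants hidden by $\cO$ are absolute.
We identify a set of vertices with the subgraph it induces. A set $X$ \emph{sees}
$Y$ if a vertex of $X$ has a neighbour in $Y$. Two sets are \emph{anticomplete}
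if they are disjoint and no edge joins them, and otherwise they \emph{touch}. We
write $\kappa(X)$ for the least number of cliques covering $X$.

The \emph{rank} of a bipartition $(X,Y)$ of $V(G)$ is the rank over the binary
field of the $X\times Y$ submatrix of the adjacency matrix. A \emph{rank
decomposition} is a tree with leaf set $V(G)$ whose other nodes have degree three.
Each edge of this tree defines a bipartition of $V(G)$. The \emph{rank-width}
$\rw(G)$ is the least $k$ such that, in some rank decomposition, all these
bipartitions have rank at most $k$. It is well known that for every
$W\subseteq V(G)$ with $|W|\ge2$, one of these bipartitions has at least $|W|/3$
vertices of $W$ on each side.

A \emph{theta} consists of three paths between two non-adjacent vertices, and a
\emph{prism} of three disjoint paths between two disjoint triangles, where in
both cases any two of the paths induce a hole. Two of the three paths have the
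same parity, so no graph in $\cC$ contains an induced theta or prism. The next
remark holds because diamonds and holes of length four are excluded. We use it
without reference.

\begin{remark}
In a graph of $\cC$, the common neighbours of two distinct vertices form a
clique, and two non-adjacent vertices have at most one common neighbour. Every
edge lies in a unique maximal clique, a vertex outside a maximal clique has at
most one neighbour in it, and each component of $N(v)$ is a clique.
\end{remark}

Let $G\in\cC$ and let $K$ be a maximal clique. A vertex of $G\sm K$ adjacent to
$a\in K$ has \emph{colour} $a$. Each vertex has at most one colour, and adjacent
vertices cannot have different colours. For $a,b\in K$, possibly equal, an
\emph{$ab$-ear} is an induced path of positive length in $G\sm K$ whose ends have
colours $a$ and $b$, and whose interior contains neither colour. Adding $a$ and
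$b$ to it gives a hole or a triangle, which proves the first sentence below.

\begin{remark}\label{rem:ear}
An $ab$-ear has odd length if and only if $a=b$. If each of two paths is
concatenated with each of two other paths, the four resulting lengths have an
even sum. So if all four results are ears, it is impossible that exactly one of
them has ends of the same colour.
\end{remark}

A vertex outside a hole $Z$ is a \emph{hat} on $Z$ if its neighbours in $Z$ are
exactly the two ends of an edge. Versions of part (ii) of the next lemma appear
in \cite{iv,xi}.

\begin{lemma}\label{lem:hole}
Let $Z$ be a hole of $G\in\cC$.
\begin{enumerate}[(i)]
\item A vertex outside $Z$ with a positive even number of neighbours in $Z$ is a
hat.
\item If two adjacent vertices outside $Z$ both see $Z$ and have no common
neighbour in $Z$, then exactly one of them is a hat.
\item If $Z$ is disjoint from a maximal clique $K$, then at most two colours
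occur in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the vertex in (i) is not a hat, its neighbours cut $Z$ into an even number of
arcs of odd length, which is impossible. For (ii), cut $Z$ at the neighbours of
both vertices. An arc has odd length if its ends are neighbours of the same
vertex, and even length otherwise. The number of arcs of the second kind is even.
As $Z$ is odd, the total number of arcs is odd. So exactly one of the two
vertices has an even number of neighbours in $Z$, and (i) applies. Finally, (ii)
cannot hold for all pairs among three vertices of $K$.
\end{proof}

\begin{lemma}\label{lem:word}
Let $K$ be a maximal clique of $G\in\cC$, and let $a\ne b$ be colours.
\begin{enumerate}[(i)]
\item In an $aa$-ear every colour occurs an even number of times. For any
$C\subseteq K\sm\{a\}$, the first and last vertices of the ear with a colour in
$C$, if there are any, have the same colour.
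\item In an $ab$-ear every colour that occurs does so an odd number of times.
\item All $ab$-ears contained in one induced path of $G\sm K$ have the same set
of colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_1\dots p_m$ be an induced path of $G\sm K$. By Remark~\ref{rem:ear}, the
positions of each colour $c$ on it alternate in parity. So there is a function
$f_c\colon\{0,\dots,m\}\to\{0,1\}$ such that $f_c(t)-f_c(t-1)$ equals $(-1)^t$
if $p_t$ has colour $c$, and $0$ otherwise. A pair $(f_c,f_d)$ cannot take both
values $(1,0)$ and $(0,1)$. Otherwise two consecutive changes of the pair would
be in different coordinates and in opposite directions, giving a $cd$-ear of odd
length.

Hence we can number the colours on the path so that $f_1\ge f_2\ge\cdots$. The
sum $h=\sum_i f_i$ then moves between $i-1$ and $i$ at each vertex of colour $i$,
and does not change at uncoloured vertices. Inside an $ii$-ear, $h$ stays on one
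side of $i-\frac12$ and returns to its initial value, which is $i-1$ or $i$. This
gives (i). Inside an $ij$-ear with $i<j$, traversed from colour $i$, the function
$h$ goes from $i$ to $j-1$ and stays in $[i,j-1]$. So the interior contains
exactly the colours $i+1,\dots,j-1$, each an odd number of times.
\end{proof}

\begin{lemma}\label{lem:attach}
Let $Q$ be an $ab$-ear, where possibly $a=b$. Let $S$ be an induced path of
$G\sm(K\cup Q)$ from a vertex of colour $c$ to a vertex $s$, in which only the
first vertex has a colour in $\{a,b,c\}$ and only $s$ sees $Q$. Suppose that $c$
does not occur in the interior of $Q$, and that $N(s)\cap Q$ is neither empty nor
a single end of $Q$. Then $|N(s)\cap Q|$ is odd if and only if $a,b,c$ are
pairwise distinct.
\end{lemma}

\begin{proof}
Let $Q=q_0\dots q_m$, and let $q_i$ and $q_j$ be the first and last neighbours of
$s$. Then $i<m$ and $j>0$, so $Sq_i\dots q_0$ and $Sq_j\dots q_m$ are a $ca$-ear
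and a $cb$-ear. Their lengths and that of $Q$ sum to $j-i$ modulo $2$. By
Remark~\ref{rem:ear}, $j-i$ is even exactly when $a,b,c$ are distinct. The lemma
follows, because consecutive neighbours of $s$ on $Q$ are at odd distance.
\end{proof}

We now state three known results for use in Section~\ref{sec:sep}. An
\emph{extended strip decomposition} of $(G,T)$, where $T\subseteq V(G)$, consists
of a graph $H$, a partition of $V(G)$ into possibly empty sets $\eta(o)$ indexed
by the vertices, edges and triangles $o$ of $H$, and a set
$\eta(e,v)\subseteq\eta(e)$ for each edge $e$ of $H$ and each end $v$ of $e$,
with the following properties.
\begin{itemize}
\item If $e,f$ are distinct edges at $v$, then all edges between $\eta(e,v)$ and
$\eta(f,v)$ are present.
\item Any other edge between different parts joins $\eta(v)$ to some $\eta(e,v)$,
or joins $\eta(uvw)$ to $\eta(uv,u)\cap\eta(uv,v)$ for some triangle $uvw$.
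\item For each $t\in T$ we have $\eta(e,v)=\{t\}$ for some vertex $v$ of degree
one in $H$.
\end{itemize}
We call the sets $\eta(e)$, $e\in E(H)$, \emph{strips}.

\begin{theorem}[Chudnovsky and Seymour \cite{cs}; see also \cite{maj}]\label{thm:tree}
Let $G$ be connected and let $T\subseteq V(G)$ with $|T|\ge2$. If no induced tree
contains three vertices of $T$, then $(G,T)$ has an extended strip decomposition.
\end{theorem}

Given non-negative weights on $V(G)$, a set $X$ is a \emph{balanced separator} if
each component of $G\sm X$ has at most half of the total weight.

\begin{theorem}[Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl \cite{xv}]\label{thm:dom}
There is a constant $d$ such that every weighted even-hole-free graph has a
balanced separator $N[Y]$ with $|Y|\le d$.
\end{theorem}

\begin{lemma}[Abrishami et al.\ \cite{ti1}]\label{lem:td}
For every $k$ there is $g$ with the following property. If $G$ has no hole of
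length four and has, for every choice of weights, a balanced separator $X$ with
$\kappa(X)\le k$, then $G$ has a tree decomposition in which every bag is covered
by $g$ cliques.
\end{lemma}

\section{Construction}\label{sec:con}

Let $k\ge2$ and $d=3k-2$. Take disjoint paths $R_1,\dots,R_k$, called
\emph{rows}, each with $2d-1$ vertices. Let $x_{j,1},\dots,x_{j,d}$ be the
vertices in the odd positions of $R_j$, in order. For $1\le j<k$, add the edge
$x_{j,d}x_{j+1,d}$ if $j$ is odd, and the edge $x_{j,1}x_{j+1,1}$ if $j$ is even.
This joins the rows into one path $P$. The graph $G_k$ is obtained by adding a
clique $W=\{v_1,\dots,v_d\}$ and all edges $v_ix_{j,i}$. It has
$k(2d-1)+d=6k^2-2k-2$ vertices.

\begin{lemma}\label{lem:con}
For every $k\ge2$, the graph $G_k$ is an atom in $\cC$.
\end{lemma}

\begin{proof}
A triangle not contained in $W$ consists of an edge between two rows together
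with $v_1$ or $v_d$. It shares no edge with any other triangle, so there is no
diamond.

A hole contains one or two vertices of $W$. If it contains only $v_i$, the rest
of it is the subpath of $P$ from some $x_{j,i}$ to $x_{j+1,i}$, which has odd
length. Suppose it contains $v_h$ and $v_i$, with $h<i$. The neighbours of these
two vertices appear along $P$ in the order $hi,ih,hi,\dots$, one pair in each
row. So the rest of the hole is the subpath from some $x_{j,h}$ to $x_{j,i}$,
which has even length. In both cases the hole is odd.

Let $C$ be a clique. If $C\subseteq W$, then $G_k\sm C$ is connected through $P$.
Otherwise $|C\cap W|\le1$, and each component of $P\sm C$ contains an end of $P$.
That end has a neighbour $v\in W$. If $v\in C$, then every vertex of $C\cap P$ is
adjacent to $v$, so the component contains a whole row. In either case the
component sees the clique $W\sm C$. Hence $G_k\sm C$ is connected.
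\end{proof}

\section{Lower bound}\label{sec:low}

\begin{lemma}\label{lem:low}
For every $k\ge2$ we have $\rw(G_k)\ge k$.
\end{lemma}

\begin{proof}
Every rank decomposition defines a bipartition $(X,Y)$ with at least
$\lceil d/3\rceil=k$ vertices of $W$ on each side. Suppose some row $R_j$ lies on
one side, say in $X$. Then the vertices $v_i\in Y$ and the corresponding vertices
$x_{j,i}$ give an identity submatrix of order at least $k$.

Otherwise each row contains an edge between $X$ and $Y$. Choose one such edge in
each row. Their $2k$ ends induce a forest, so the chosen edges form its only
perfect matching. The corresponding $k\times k$ submatrix therefore has
determinant $1$.
\end{proof}

Lemmas~\ref{lem:con} and~\ref{lem:low} give our first result.

\begin{theorem}\label{thm:low}
The graphs $G_k$, $k\ge2$, are (diamond, even hole)-free, have no clique cutset,
and satisfy $\rw(G_k)>\sqrt{|V(G_k)|/6}$.
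\end{theorem}

\section{Separators}\label{sec:sep}

We show next that any two non-adjacent vertices of a graph $G\in\cC$ are
separated by a bounded number of cliques. Recall that the components of $N(a)$
are cliques, and that a vertex outside $N[a]$ has at most one neighbour in
$N(a)$.

\begin{lemma}\label{lem:strip}
Let $a,b$ be non-adjacent vertices of $G\in\cC$. There are a set $X$ with
$\kappa(X)=\cO(1)$ and a set $\cA$ of $\cO(1)$ components of $N(a)$ such that,
for every induced $a,b$-path $P$, either the interior of $P$ meets $X$, or
$P\sm N[a]$ sees a member of $\cA$.
\end{lemma}

\begin{proof}
We build a graph $G^*$ from $G\sm N[a]$. For each component $C$ of $N(a)$ add a
\emph{terminal} $t_C$. The \emph{class of $C$} consists of $t_C$ and the vertices
outside $N[a]$ that see $C$; add edges to make it a clique. Every other vertex
forms a \emph{trivial} class by itself.

\step{Claim 1} No induced tree of $G^*$ contains three terminals.

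The neighbourhood of a terminal is a clique. So a minimal such tree consists of
three legs from a centre $c$ to three terminals. On the $i$th leg, let $p_i$ be
the first vertex after $c$ in a non-trivial class. The $p_i$ are pairwise
non-adjacent, so their classes differ. If $p_i$ is not in the class of $c$, then
the leg from $c$ to $p_i$ is a path of $G$, and we extend it to $a$ through the
neighbour of $p_i$ in $N(a)$. If the class of $c$ is trivial, these three paths
form a theta in $G$. Otherwise at least two of them are defined, and two form a
theta with the path of length two from $c$ to $a$. This proves Claim~1.

\medskip
Replace $G^*$ by its component containing $b$. If it has at most one terminal,
the lemma is immediate. Otherwise Theorem~\ref{thm:tree}, applied to the
terminals, gives an extended strip decomposition $(H,\eta)$.

\step{Claim 2} For each $v\in V(H)$ there is a set $X_v$, the union of at most
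two classes and one clique of $G$, that contains $\eta(e,v)$ for all edges $e$ at
$v$ except possibly one edge $f_v$.

This is clear if $\bigcup_e\eta(e,v)$ lies in one class. Otherwise choose $p,p'$
in this union from different classes. If possible choose them in the same set
$\eta(f,v)$, and in that case put $f_v=f$. Consider a vertex of $\eta(e,v)$,
$e\ne f_v$, outside the classes of $p$ and $p'$. By our choice its strip contains
neither $p$ nor $p'$, so it is adjacent to both, by edges of $G$. All such
vertices therefore lie in a clique of $G$. This proves Claim~2.

\medskip
Let $b\in\eta(o)$, and let $V_0$ be the set of the at most three vertices of $o$.
Let $E_0$ consist of the edges of $H$ within $V_0$ and the edges $f_v$ with
$v\in V_0$. Let $X^*$ be the union of the sets $X_v$ over all $v$ that belong to
$V_0$ or are ends of edges in $E_0$.

Consider a path of $G^*$ that starts at $b$ and has no other vertex in $X^*$. We
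show that it meets only strips indexed by $E_0$. Otherwise let $q$ be its first
vertex in a strip $\eta(f)$ with $f\notin E_0$. Note that $q\ne b$. If no earlier
vertex lies in a strip, then $q\in\eta(f,v)$ for some $v\in V_0$, and so
$q\in X_v$, a contradiction. So let $p\in\eta(e)$ be the last vertex before $q$
in a strip. Then $e\in E_0$. The vertices between $p$ and $q$, if any, lie in one
part, indexed by a vertex or a triangle. Hence $e$ and $f$ have a common end $v$
with $p\in\eta(e,v)$ and $q\in\eta(f,v)$. As $q\notin X_v$, we have $f=f_v$, and
therefore $v\notin V_0$ and $p\in X_v$. But then $p=b$ and $e=o$, so $v\in V_0$,
a contradiction.

Let $X$ be the union of the cliques of $G$ and the trivial classes used to form
$X^*$. Let $\cA$ consist of the components whose classes were used to form $X^*$,
and those whose terminals lie in strips indexed by $E_0$. A strip has at most two
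terminals, so $|\cA|=\cO(1)$. If $P$ is an induced $a,b$-path with second vertex
in $C$, then $(P\sm N[a])\cup\{t_C\}$ forms a path from $b$ to $t_C$ in $G^*$.
Either this path meets $X^*\sm\{b\}$, or $C\in\cA$ by the previous paragraph. In
both cases $P$ satisfies the conclusion.
\end{proof}

The next lemma will let us replace the components in $\cA$ by single vertices.

\begin{lemma}\label{lem:three}
Let $a$ be a vertex of $G\in\cC$, and let $C_1,C_2,C_3$ be distinct components of
$N(a)$. There is a set $Y\subseteq N(a)$ with $|Y|\le3$ such that every induced
path of $G\sm N[a]$ that sees each of $C_1,C_2,C_3$ also sees $Y$.
\end{lemma}

\begin{proof}
We may assume that there is such a path, and we choose a minimal one, $P$. After
renumbering, its first vertex is the only one that sees $C_1$, and its last
vertex is the only one that sees $C_3$. Let $x_1\in C_1$ and $x_3\in C_3$ be
their neighbours. We take colours in the maximal clique $K=C_2\cup\{a\}$, so that
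$x_1Px_3$ is an $aa$-ear. By Lemma~\ref{lem:word}(i), the first and last coloured
vertices $y$ and $y'$ of $P$ are distinct and have the same colour $u$. The
subpath $Q$ of this ear from $x_1$ to $y$ and the subpath $Q'$ from $y'$ to $x_3$
are $au$-ears with no other colours.

Put $Y=\{x_1,u,x_3\}$. Suppose that an induced path $P'$ of $G\sm N[a]$ sees each
$C_i$ but does not see $Y$.

\step{Claim 1} $P'$ touches both $Q\sm y$ and $Q'\sm y'$.

A minimal subpath of $P'$ that sees $C_1$ and $C_2$, together with its neighbour
$x_1'\in C_1$, is an $au'$-ear $M$, where $x_1'\ne x_1$ and $u'\in C_2\sm\{u\}$.
Both $M$ and $Q$ have even length. If $P'$ were anticomplete to $Q$, then
$Q\cup M\cup\{u,u'\}$ would be an even hole. So $P'$ touches $Q$.

Let $x_3'\in C_3$ see $P'$, and take a shortest path in $P'\cup\{x_3'\}$ from
$x_3'$ to a vertex that sees $Q$. That vertex is in $P'$. If its only neighbour
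in $Q$ were $y$, this path and $Q$ would form an $aa$-ear in which $u$ occurs
once, contrary to Lemma~\ref{lem:word}(i). So $P'$ touches $Q\sm y$, and Claim~1
follows by symmetry.

\medskip
The set $D=P'\cup(Q\sm y)\cup(Q'\sm y')$ is thus connected, and colour $u$ does
not occur in it. Let $R=r_1\dots r_m$ be the interior of a shortest path in $D$
from $Q\sm y$ to $Q'\sm y'$. Let $Z$ be the $aa$-ear that follows $Q$ from $x_1$
to the first neighbour of $r_1$, then $R$, and then $Q'$ from the last neighbour
of $r_m$ to $x_3$. Then $Z\subseteq D$, and $Z\cup\{a\}$ is a hole. Each of $x_1$
and $x_3$ has a unique neighbour in $D\cup\{y,y'\}$, and this neighbour is in
$Z$.

Let $S$ be the subpath of $Q$ from $y$ to the first vertex $s$ that sees $Z$. By
Lemmas~\ref{lem:attach} and~\ref{lem:hole}(i), $s$ is a hat on $Z\cup\{a\}$, at
an edge $e$ of $Z$. Define $S'\subseteq Q'$, $s'$ and $e'$ in the same way. If
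$e=e'$, then $s$ and $s'$ are adjacent, so $s=y$ and $s'=y'$. Their common
neighbour $u$ is then adjacent to the ends of $e$, which is false. Hence
$e\ne e'$.

\step{Claim 2} No colour other than $a$ occurs in $Z$.

Suppose $c\notin\{a,u\}$ occurs. Its occurrences lie in $R$, and their number is
even. Each of the two components of $Z-e$ forms an $au$-ear with $S$. By
Lemma~\ref{lem:word}(ii), $c$ occurs an odd number of times in each. So
$e=r_ir_{i+1}$ for some $i$, and $c$ occurs an odd number of times in
$r_1\dots r_i$. As $r_{i+1}$ does not see $Q\sm y$, we have $s=y$. No neighbour
of $y$ has colour $c$, so $i\ge2$. Now $r_1\dots r_i$ and the subpath of $Q$ from
the last neighbour of $r_1$ to $y$ form a hole. Both $u$ and $c$ have an odd
number of neighbours in it, contrary to Lemma~\ref{lem:hole}(ii). This proves
Claim~2.

\medskip
Some colour outside $\{a,u\}$ occurs in $P'$. Take a shortest path $T$ in $D$
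from a vertex with such a colour, say $c$, to a vertex $t$ that sees $Z$. By
Claim~2 it is disjoint from $Z$, and as before $t$ is a hat at an edge $e''$ of
$Z$. By symmetry we may assume $e''\ne e$.

Suppose $S$ and $T$ are anticomplete. Then there is a prism with triangles
$\{a,u,c\}$ and $e\cup\{s\}$. Its paths go from $u$ along $S$, from $c$ along $T$
and the part of $Z$ between $e''$ and $e$, and from $a$ along the component of
$Z-e$ that does not contain $e''$. So $S$ and $T$ touch, and $S\cup T$ contains
an induced $s,t$-path. Deleting $e$ and $e''$ splits the hole $Z\cup\{a\}$ into
two paths, each of which forms an induced cycle with this $s,t$-path. The lengths
of these two cycles have an odd sum. One of them is an even hole, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:step}
Let $a,b$ be non-adjacent vertices of $G\in\cC$. There are a set $X$ with
$\kappa(X)=\cO(1)$ and a set $Y\subseteq N(a)$ with $|Y|=\cO(1)$ such that, for
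every induced $a,b$-path $P$, either the interior of $P$ meets $X$, or
$P\sm N[a]$ sees $Y$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:strip} three times, obtaining $(X_i,\cA_i)$ for $i=1,2,3$,
and delete the members of $\cA_i$ from the graph after the $i$th application. Let
$X$ be the union of the $X_i$ and of the members of the $\cA_i$. If the interior
of $P$ avoids $X$, then $P\sm N[a]$ sees a member of each $\cA_i$. So we may take
for $Y$ the union of the sets that Lemma~\ref{lem:three} gives for the triples in
$\cA_1\times\cA_2\times\cA_3$.
\end{proof}

\begin{lemma}\label{lem:holes}
Let $s,t$ be non-adjacent neighbours of a vertex $a$ in $G\in\cC$. There is a set
$X$ with $\kappa(X)=\cO(1)$ that meets the interior of every induced $s,t$-path
whose interior avoids $N[a]$.
\end{lemma}

\begin{proof}
We construct $\cO(1)$ induced paths of the form $A=t\,a\,v_0\dots v_i$, with
$v_0=s$ and $i\le4$, starting from $t\,a\,s$. Given $A$, let $X_A$ consist of the
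vertices of $A$ and all vertices with at least two neighbours in $A$. Then
$\kappa(X_A)=\cO(1)$. If $i<4$, apply Lemma~\ref{lem:step} to the pair $v_i,t$ in
$G\sm(X_A\sm\{v_i,t\})$, obtaining sets $X_A'$ and $Y_A$. Each vertex of $Y_A$
extends $A$ to an induced path, and we include all these extensions. Let $X$ be
the union of all the sets $X_A$ and $X_A'$.

Suppose $P$ is an induced $s,t$-path whose interior avoids $N[a]\cup X$. We
choose $v_1,\dots,v_4$ in turn. Given $A=t\,a\,v_0\dots v_i$, let $P_i$ be the
path that goes from $v_i$ to its last neighbour on $P$ and follows $P$ to $t$.
Some $v_{i+1}\in Y_A$ has a neighbour in $P_i\sm N[v_i]$, and this neighbour is
not $t$. Thus the last neighbours of $v_0,\dots,v_4$ on $P$ move strictly towards
$t$. Consequently $Z_i=P_i\cup\{a,v_0,\dots,v_i\}$ is a hole, and $v_j$ sees
$Z_i$ for all $j>i$.

The vertex $v_{i+1}$ is not a hat on $Z_i$, since it is adjacent to $v_i$ and to
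a vertex of $P_i\sm N[v_i]$. For $j>i$, the vertices $v_j$ and $v_{j+1}$ have no
common neighbour in $Z_i$. So by Lemma~\ref{lem:hole}(ii), $v_j$ is a hat on
$Z_i$ exactly when $j-i$ is even. In particular $v_4$ is a hat on $Z_0$ and on
$Z_2$, but not on $Z_1$. This is impossible, because
\[N(v_4)\cap Z_2\subseteq N(v_4)\cap Z_1\subseteq N(v_4)\cap Z_0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:two}
For any non-adjacent vertices $a,b$ of $G\in\cC$, there is a set $X$ with
$\kappa(X)=\cO(1)$ such that $a$ and $b$ lie in different components of $G\sm X$.
\end{lemma}

\begin{proof}
At the cost of one clique, we may assume that $a$ and $b$ have no common
neighbour. Lemma~\ref{lem:step} gives sets $X_0$ and $Y$. For $s\in Y$, let $C_s$
be the component of $N(a)$ containing $s$, and apply Lemma~\ref{lem:step} in
$G\sm C_s$ to obtain $X_s$ and $Y_s$. For $t\in Y_s$, let $X_{st}$ be given by
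Lemma~\ref{lem:holes}. Let $X$ be the union of all the sets $X_0$, $C_s$, $X_s$
and $X_{st}$, with $a$ and $b$ removed.

If an induced $a,b$-path $P$ avoids $X$, then $P\sm N[a]$ sees some $s\in Y$ and
some $t\in Y_s$. Neither is adjacent to $b$. So $P\sm(N[a]\cup\{b\})$ contains
the interior of an induced $s,t$-path, and hence meets $X_{st}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:ta}
There is a constant $c$ such that every (diamond, even hole)-free graph has, for
every choice of weights, a balanced separator covered by $c$ cliques, and has a
tree decomposition in which every bag is covered by $c$ cliques. In particular,
its tree-independence number is at most $c$.
\end{theorem}

\begin{proof}
Let $c_0$ be the constant of Lemma~\ref{lem:two}, and fix weights. Call a
component \emph{large} if it has more than half of the total weight. Call a
vertex $v$ \emph{separable} if there is a set $X_v$ with $\kappa(X_v)\le c_0$
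such that no large component of $G\sm X_v$ meets $N[v]$. By Lemma~\ref{lem:two},
one of any two non-adjacent vertices is separable. So the other vertices form a
clique $K$. Apply Theorem~\ref{thm:dom} to $G\sm K$ to obtain $Y$, and put
$X=K\cup\bigcup_{v\in Y}X_v$. A large component of $G\sm X$ would avoid
$K\cup N[Y]$, contrary to the choice of $Y$. So $X$ is a balanced separator with
$\kappa(X)\le1+dc_0$. Lemma~\ref{lem:td} gives the tree decomposition.
\end{proof}

By \cite{dfgkm,dms}, the maximum weight independent set problem is solvable in
polynomial time in every class of bounded tree-independence number, and hence in
$\cC$. Theorem~\ref{thm:ta} also shows that tree-width in $\cC$ is at most linear
in the clique number.

\section{Upper bound}\label{sec:up}

Throughout this section $G$ is an atom in $\cC$ with $n$ vertices. In the first
three lemmas $K$ is any maximal clique of $G$. They describe how the connectivity
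of $G\sm K$ restricts the colours.

A \emph{fork} on distinct colours $a,b,c$ is a set
$E\cup\{y_a,y_b,y_c\}\subseteq G\sm K$, where $E$ is connected and contains none
of these three colours, and each $y_x$ has colour $x$ and sees $E$.

\begin{lemma}\label{lem:fork}
Let $a,b,c$ be distinct colours, let $Q$ be an $ac$-ear, and let
$D\subseteq G\sm K$ be anticomplete to $Q$.
\begin{enumerate}[(i)]
\item $D$ is not a fork on $a,b,c$.
\item If $b$ does not occur in $Q$, then $D$ is not an $ac$-ear in which $b$
occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $D$ is a counterexample. The \emph{word} of an induced path of $G\sm K$
lists the occurrences of $a,b,c$ along it. If a word contains $vx^iy$ with
$i\ge1$ and $v,y\ne x$, then by Lemma~\ref{lem:word} we have $y=v$ exactly when
$i$ is even. Hence:
\begin{itemize}
\item[$(*)$] A word with at least two distinct letters can be followed by at most
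one letter other than its last one.
\end{itemize}
Let $R=r_1\dots r_m$ be the interior of a shortest path from $Q$ to $D$ in
$G\sm K$. A \emph{prefix} is the word of an induced path that starts at an end of
$Q$, follows $Q$, and then runs through $R$. A \emph{continuation} is the word of
a path in $D$ that extends $R$ to an induced path. If $N(r_1)\cap Q$ is a single
end of $Q$, then some prefix contains $a$ and $c$. Otherwise there is a prefix
starting at each end of $Q$. So either some prefix has two distinct letters, or
both one-letter words $a$ and $c$ are prefixes.

\step{Claim} The one-letter words $a,b,c$ are not all continuations. If
$\{x,y,z\}=\{a,b,c\}$, then $xy$ and $xz$ are not both continuations.

If some prefix has two distinct letters, both statements follow from $(*)$.
Otherwise the first follows from Remark~\ref{rem:ear}, applied to the prefixes
$a,c$ and the continuations $a,b$. The second follows from $(*)$ with a
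one-letter prefix different from $x$. This proves the claim.

\medskip
(i) Let $D=E\cup\{y_a,y_b,y_c\}$. If $r_m$ sees $E$, or is adjacent to all of
$y_a,y_b,y_c$, then $a,b,c$ are all continuations. If its only neighbour in $D$
is $y_x$, then $xy$ and $xz$ are continuations. So its neighbours in $D$ are
exactly two of $y_a,y_b,y_c$, and in particular $r_m$ has no colour. An induced
path through $E$ between these two neighbours forms a hole with $r_m$, contrary
to Lemma~\ref{lem:hole}(ii).

(ii) Let $P$ be an induced path that consists of $R$ followed by a path in $D$,
and in which $a$ or $c$ occurs. We extend $P$ backwards through $Q$ to an induced
path $P^+$ that begins with an $ac$-ear not containing colour $b$. If
$N(r_1)\cap Q$ is a single end of $Q$, take $P^+=Q\cup P$. Otherwise the first
letter of $P$ is not $b$. For if it were, Lemma~\ref{lem:attach}, applied to the
initial segments of $P$ up to the first $b$ and up to the first $a$ or $c$, would
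make $|N(r_1)\cap Q|$ both odd and even. So we can start $P^+$ at the end of $Q$
whose colour is not the first letter of $P$.

If $N(r_m)\cap D$ is a single end of $D$, take $P=R\cup D$. Then $P^+$
contradicts Lemma~\ref{lem:word}(iii). So there are continuations $b^ia$ and
$b^jc$. By Lemma~\ref{lem:hole}(ii), the neighbours of $r_m$ in $D$ are not just
its two ends, so $b$ is also a continuation. By the claim and symmetry, we may
assume $i>0$. Let $P$ be the path for the continuation $b^ia$. Since this
continuation starts with $b$, the initial ear of $P^+$ ends before $D$, and so
belongs to the prefix $W$ of $P^+$. By Lemma~\ref{lem:word}(iii) for $Wb^ia$, the
last letter of $W$ other than $b$ is $a$. By the same lemma for $Wb^jc$, the word
$W$ ends with $a$ and $j=0$. Now both $b$ and $c$ can follow $W$, contrary to
$(*)$.
\end{proof}

A \emph{necklace} of length $\ell\ge3$ consists of distinct colours
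$a_1,\dots,a_\ell$ and pairwise anticomplete connected sets
$D_1,\dots,D_\ell\subseteq G\sm K$ such that, among these colours, exactly $a_i$
and $a_{i+1}$ occur in $D_i$. Indices are taken modulo $\ell$.

\begin{lemma}\label{lem:neck}
There is no necklace.
\end{lemma}

\begin{proof}
Choose a necklace with $\ell$ minimum and, subject to this, $\bigcup D_i$
maximal. Ignore all other colours. As $G\sm K$ is connected, it has a vertex $w$
outside $\bigcup D_i$ that sees some $D_i$. In the cyclic sequence
$a_1,D_1,\dots,a_\ell,D_\ell$, \emph{mark} the sets that $w$ sees, and mark the
colour of $w$ if it has one.

The marks do not all lie in one triple $\{a_i,D_i,a_{i+1}\}$, since then $w$
could be added to $D_i$. So the stretch from one mark to the next, with its ends
included, contains $j<\ell$ colours. Merge $w$ with those of the two marks that
are sets. If $j\ge3$, the merged set, the unmarked sets in the stretch and these
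$j$ colours form a shorter necklace. Hence $j\le2$. In particular, if $D_i$ is
unmarked, then $D_{i-1}$ or $a_i$ is marked, and $a_{i+1}$ or $D_{i+1}$ is
marked.

Let $D_i$ be marked and $x\in\{a_i,a_{i+1}\}$. A \emph{leg to $x$ in $D_i$} is an
induced path in $D_i\cup\{w\}$ that starts at $w$ and whose last vertex is its
only vertex of colour $x$. It may consist of $w$ alone. Call $D_i$ \emph{left} if
some leg to $a_i$ in it avoids colour $a_{i+1}$, and \emph{right} if some leg to
$a_{i+1}$ in it avoids colour $a_i$. Every marked set is left or right, or both.

\step{Claim 1} If $D_{i-1}$ and $D_i$ are marked, $a_i$ is unmarked, and
$D_{i-1}$ is left, then $D_i$ is not right.

Otherwise take a leg to $a_i$ in each of the two sets, and legs to $a_{i-1}$ in
$D_{i-1}$ and to $a_{i+1}$ in $D_i$ that avoid colour $a_i$. Combining the two
legs in $D_{i-1}$ with the two in $D_i$ contradicts Remark~\ref{rem:ear}.

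\step{Claim 2} If $D_i$ and $a_{i+1}$ are unmarked, then $D_{i+1}$ is not right.
Symmetrically, if $D_i$ and $a_i$ are unmarked, then $D_{i-1}$ is not left.

Write $a=a_i$, $c=a_{i+1}$ and $b=a_{i+2}$, and let $Q$ be an $ac$-ear in $D_i$.
Let $A=\{w\}$ if $w$ has colour $a$, and otherwise let $A$ be a leg to $a$ in
$D_{i-1}$. Let $A'$ be a leg to $c$ in $D_{i+1}$. Then $A\cup A'$ is an $ac$-ear
anticomplete to $Q$, so it avoids colour $b$ by Lemma~\ref{lem:fork}(ii). Suppose
that a leg $A''$ to $b$ in $D_{i+1}$ avoids colour $c$. If $w$ does not have
colour $a$, then $A\cup A'\cup A''$ is a fork, contrary to
Lemma~\ref{lem:fork}(i).

So $w$ has colour $a$. Delete the vertices of colours $b$ and $c$ from $D_{i+1}$,
and for each neighbour $z\in D_{i+1}$ of $w$ let $E_z$ be the component
containing $z$. If $E_z$ saw vertices of $D_{i+1}$ of both colours, it would form
a fork with them and $w$. So it sees exactly one of the two colours, which we
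call the type of $z$. The legs $A'$ and $A''$ show that both types occur. A
shortest path in $D_{i+1}$ between neighbours of $w$ of different types contains
both colours and forms a hole with $w$. This contradicts
Lemma~\ref{lem:hole}(iii), and proves Claim~2.

\medskip
By the two claims, if a marked set is left and the next mark is a set, then that
set is left and not right.

Suppose $w$ has a colour, say $a_1$. The first marked set after $a_1$ is either
$D_1$, which is left, or $D_2$, which is then left and not right by Claim~2.
Symmetrically, the last marked set is right. So there is only one marked set, and
it is $D_1$. All marks then lie in one triple, a contradiction.

Hence $w$ has no colour. By symmetry some marked set is left, so all are left. By
Claim~2 every set is marked. For each $i$, let $B_i$ be a leg to $a_i$ in $D_i$
that avoids colour $a_{i+1}$, and let $A$ be a leg to $a_2$ in $D_1$. Combining
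$A$ and $B_1$ with $B_2$ and $B_3$ contradicts Remark~\ref{rem:ear}.
\end{proof}

Let $C\subseteq K$ and $U\subseteq V(G)\sm K$. The components of $U\sm N(C)$ are
called \emph{cells}. Let $J(C,U)$ be the bipartite graph on $C$ and the cells in
which $u$ is adjacent to $E$ if some vertex of $U$ of colour $u$ sees $E$. We
\emph{project} each vertex of a cell to that cell, and we project $u\in C$ and
all vertices of $U$ of colour $u$ to $u$. A path of $G$ in $C\cup U$ with no edge
inside $K$ projects to a connected subgraph of $J(C,U)$.

\begin{lemma}\label{lem:cells}
In $J=J(C,U)$, two distinct cells have at most four common neighbours. There is a
tree on the set of cells such that, for each edge $f=EE'$ of the tree, the set
$S_f=N_J(E)\cap N_J(E')$ separates in $J$ the cells on one side of $f$ from those
on the other side.
\end{lemma}

\begin{proof}
For a common neighbour $u$ of cells $E$ and $E'$, choose vertices $y,y'\in U$ of
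colour $u$ that see $E$ and $E'$ respectively, with $y=y'$ if possible. Say that
$u$ has type 1 if $y=y'$, type 2 if $y$ and $y'$ are adjacent, and type 3
otherwise. In types 2 and 3, $y$ does not see $E'$ and $y'$ does not see $E$. Two
common neighbours of type 1, or two of type 2, give a hole through $E$ and $E'$
that contradicts Lemma~\ref{lem:hole}(ii). Three of type 3 give a fork through
$E$ and an ear through $E'$ that contradict Lemma~\ref{lem:fork}(i). This proves
the first statement.

Suppose $u_1E_1\dots u_\ell E_\ell$ is an induced cycle of $J$ with $\ell\ge3$.
For each $u_i$ choose vertices as above for the cells $E_{i-1}$ and $E_i$, and
join the chosen vertices by ears through the cells. Let $j$ be the number of
$u_i$ of type 3. If $j=0$, the ears form a hole, contrary to
Lemma~\ref{lem:hole}(iii). Otherwise they form $j$ pairwise anticomplete induced
paths. If $j=1$, with $u_1$ of type 3, we have a $u_1u_1$-ear along which the
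colours $u_2,\dots,u_\ell$ occur in order, contrary to Lemma~\ref{lem:word}(i).
If $j=2$, we have two ears with the same end colours, and a third colour that
occurs in just one of them, contrary to Lemma~\ref{lem:fork}(ii). If $j\ge3$, we
have a necklace.

So $J$ has no induced cycle of length six or more. In other words, the hypergraph
formed by the neighbourhoods of the cells is $\beta$-acyclic. Such a hypergraph
has a join tree \cite{fagin}, that is, a tree on the cells in which the
neighbours of each $u\in C$ form a subtree. This tree has the required property.
\end{proof}

Let $B$ be the bipartite graph whose nodes are the vertices and the maximal
cliques of $G$, with each clique adjacent to its vertices. We shall bound the
tree-width of $B$. A vertex $u$ of a maximal clique $L$ is \emph{heavy} in $L$ if
it has more than $\sqrt n$ neighbours outside $L$. These sets of neighbours are
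disjoint, so $L$ has at most $\sqrt n$ heavy vertices. To \emph{clear} a vertex
$u\in L$ that is not heavy means to delete $u$ and its neighbours outside $L$.

\begin{lemma}\label{lem:cliques}
For distinct maximal cliques $K$ and $K'$, some set of $\cO(\sqrt n)$ nodes of
$B$ meets every path of $B$ from a vertex of $K$ to a vertex of $K'$.
\end{lemma}

\begin{proof}
Take $m$ disjoint such paths, each with only its first vertex in $K$ and only its
last vertex in $K'$. By Menger's theorem it suffices to show $m=\cO(\sqrt n)$. We
read them as paths of $G$, so that each maximal clique contains edges of at most
one of them.

By Theorem~\ref{thm:ta}, there is a set $\cK$ of $\cO(1)$ maximal cliques,
including $K$ and $K'$ and with union $Z$, such that each component of $G\sm Z$
contains the second vertices of at most $m/4$ paths. Indeed, one balanced
separator brings this number down to $m/2$, and we add one more separator for
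each of the at most three components that still exceed $m/4$.

Delete the vertices that lie in two cliques of $\cK$. At most one edge is left
between any two of these cliques, as there is no hole of length four; delete its
ends. Delete also the heavy vertices of each clique of $\cK$. The remaining parts
of the cliques are now pairwise anticomplete.

For distinct $L,L'\in\cK$, an \emph{$L,L'$-link} is an induced path of remaining
vertices outside $Z$ whose first vertex is the only one with a remaining
neighbour in $L$, and whose last vertex is the only one with a remaining
neighbour in $L'$. When we \emph{select} a link, we record it and clear these two
neighbours. No three selected $L,L'$-links are pairwise anticomplete, since with
their six cleared vertices they would form a prism. We clear $\cO(1)$ vertices in
three steps.

\step{Step 1} As long as possible, select a $K,K'$-link in a component of
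$G\sm Z$ not used before. At most two components are used. After this step, let
$U$ be the set of remaining vertices outside $Z$, let $C_L$ be the remaining part
of $L\in\cK$, and put $J_L=J(C_L,U)$. These sets and graphs stay fixed from now
on. A component of $U$ that sees both $C_K$ and $C_{K'}$ contains a link, and so
lies in one of the used components.

\step{Step 2} Consider each ordered pair $L,L'$ in turn. The \emph{tail} of an
$L,L'$-link is the link without its first vertex. It is empty or lies in a cell
of $J_L$. As long as possible, select an $L,L'$-link whose tail is empty or lies
in a cell not yet used for this pair.

These links are disjoint, and their first vertices have different colours in $L$.
So any edge between two of them joins the first vertex of one to the tail of the
other. Suppose the number of links exceeds a suitable constant. By Ramsey's
theorem many of them touch pairwise. Passing to a transitive subtournament, we
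find links $Q_1,\dots,Q_7$ such that the first vertex of $Q_i$ sees the tail of
$Q_j$ whenever $i<j$. The cells containing the tails of $Q_6$ and $Q_7$ then have
five common neighbours in $J_L$, contrary to Lemma~\ref{lem:cells}. So $\cO(1)$
links are selected.

\step{Step 3} For each $L$ and each two cells of $J_L$ used in Step~2, clear at
most four vertices of $C_L$ that separate them in $J_L$. These exist by
Lemma~\ref{lem:cells}.

\medskip
All but $\cO(\sqrt n)$ of the $m$ paths have no deleted vertex and no edge inside
a clique of $\cK$. Let $P$ be such a path. Its vertices in $Z$ cut it into
segments, each with a non-empty interior in $U$. Call a segment a \emph{bridge}
if its ends lie in different cliques of $\cK$. The first and last segments are
bridges.

Consider a bridge with ends in $L$ and $L'$. Walk along its interior from the
$L'$ side until the first vertex that sees $C_L$. The vertices visited contain an
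$L,L'$-link starting at that vertex. This link was not eligible in Step~2, so its
tail is non-empty and lies in a used cell of $J_L$. Hence the interior vertex of
the bridge next to $L'$ lies in a used cell of $J_L$.

Now take two consecutive bridges of $P$, the first ending in $L$ and the second
starting in $L$. The subpath from the first interior vertex of the former to the
last interior vertex of the latter lies in $C_L\cup U$. Its projection to $J_L$
avoids all cleared vertices, and both of its ends lie in used cells. By Step~3
these cells are equal. It follows that the interiors of all bridges of $P$ lie in
one component of $U$. This component contains the second vertex of $P$, and it
sees $C_K$ and $C_{K'}$. By Step~1 there are at most $m/2$ such paths $P$. Hence
$m=\cO(\sqrt n)$.
\end{proof}

\begin{lemma}\label{lem:twB}
The tree-width of $B$ is $\cO(\sqrt n)$.
\end{lemma}

\begin{proof}
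Suppose $\tw(B)\ge\lambda\sqrt n$, where $\lambda$ is a sufficiently large
constant. By a theorem of Seymour and Thomas \cite{haven}, $B$ has a
\emph{haven}: for every set $Z$ of at most $\lambda\sqrt n$ nodes there is a
component $\beta(Z)$ of $B\sm Z$, with $\beta(Z')\subseteq\beta(Z)$ whenever
$Z\subseteq Z'$. All sets $Z$ below have size $\cO(\sqrt n)$. For these,
$\beta(Z)$ is not a single node, since that node could be added to $Z$. So
$\beta(Z)$ contains a vertex of $G$.

By Lemma~\ref{lem:cliques}, we can choose a maximal clique $K$ such that every
other maximal clique $L$ has a set $Z_L$ of $\cO(\sqrt n)$ nodes for which
$\beta(Z_L)$ contains no vertex of $L$. Let $C$ be the set of vertices of $K$
that are not heavy in $K$.

Take a tree decomposition $(T,(X_t))$ of $G$ as in Theorem~\ref{thm:ta}. For each
node $t$, cover $X_t\sm K$ by $\cO(1)$ maximal cliques $L\ne K$. Let $Z_t$
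consist of their sets $Z_L$, the node $K$ of $B$, and the vertices of $K\sm C$.
For an edge $\theta=tt'$ of $T$, put $X_\theta=X_t\cup X_{t'}$ and
$Z_\theta=Z_t\cup Z_{t'}$. For each node or edge $\theta$ of $T$, let
\[J_\theta=J\bigl(C,\;V(G)\sm(K\cup X_\theta)\bigr).\]
For $S\subseteq C$ with $|S|\le8$, let $S^+$ consist of $S$ and its neighbours
outside $K$. The vertices of $G$ in $\beta(Z_\theta\cup S^+)$ project into a
single component $\gamma_\theta(S)$ of $J_\theta\sm S$. We have
$\gamma_\theta(S')\subseteq\gamma_\theta(S)$ whenever $S\subseteq S'$. If
$|S|\le4$, then $\gamma_\theta(S)$ contains a cell, since otherwise it is a
single vertex of $C$, which could be added to $S$. Call a cell of $J_\theta$
\emph{central} if it belongs to $\gamma_\theta(S)$ for every $S$ with $|S|\le4$.

\step{Claim} Each $J_\theta$ has exactly one central cell $E_\theta$.

By Lemma~\ref{lem:cells}, any two cells are separated by at most four vertices of
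$C$, so at most one is central. Take the tree of that lemma, and direct each edge
$f$ towards the side containing the cells of $\gamma_\theta(S_f)$. Let $E$ be a
sink, and suppose $E\notin\gamma_\theta(S)$ with $|S|\le4$. Then
$\gamma_\theta(S)$ contains no neighbour of $E$. It contains a cell $E'$; let $f$
be the first edge on the path of the tree from $E$ to $E'$. The connected set
$\gamma_\theta(S)$ avoids $S_f$, and it meets $\gamma_\theta(S_f)$ because both
contain $\gamma_\theta(S\cup S_f)$. Hence $E'\in\gamma_\theta(S_f)$, contrary to
the direction of $f$. This proves the claim.

\medskip
Let $\theta=tt'$ be an edge of $T$. Send each cell of $J_\theta$ to the cell of
$J_t$ containing it, and fix the vertices of $C$. This map preserves adjacency
and commutes with the projections. As $Z_t\subseteq Z_\theta$, it sends
$\gamma_\theta(S)$ into $\gamma_t(S)$. So $E_\theta\subseteq E_t$, and likewise
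$E_\theta\subseteq E_{t'}$.

Each $E_t$ is connected and disjoint from $X_t$, so all bags that meet it lie in
one component of $T-t$. Let $t$ point along the edge leading to this component.
As $T$ has fewer edges than nodes, two adjacent nodes $t$ and $t'$ point at each
other. Then $E_t$ and $E_{t'}$ are disjoint, although both contain $E_{tt'}$.
This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
The maximum rank-width of a (diamond, even hole)-free graph with no clique cutset
and at most $n$ vertices is $\Theta(\sqrt n)$.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:low}. By Lemma~\ref{lem:twB}, it
remains to show $\rw(G)\le\tw(B)+1$. Take an optimal tree decomposition of $B$.
For each $v\in V(G)$ attach a leaf with bag $\{v\}$ to a bag containing $v$, and
duplicate bags until all degrees are at most three. The minimal subtree
containing the new leaves, with its nodes of degree two suppressed, is a rank
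decomposition of $G$.

For each of its bipartitions $(X,Y)$, some bag $A$ separates $X\sm A$ from
$Y\sm A$ in $B$. Every edge of $G$ between these two sets lies in exactly one
maximal clique, and this clique belongs to $A$. So the $X\times Y$ submatrix is a
sum of at most $|A|$ matrices of rank at most one: a row or a column for each
vertex in $A$, and an all-one block for each clique in $A$.
\end{proof}

The upper bound fails if clique cutsets are allowed. Take a cubic expander $F$ on
$m$ vertices, replace each edge by a path of length four, and make $V(F)$ a
clique. The result has $11m/2$ vertices and no diamond, and all its holes have
length five. A bipartition with at least $m/3$ vertices of $F$ on each side cuts
$\Omega(m)$ of the paths. It has rank $\Omega(m)$ before the clique is added,
since the degrees are bounded, and adding the clique changes the rank by at most
one. So these graphs have linear rank-width.

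\end{document}
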